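# Einstein manifolds with a harmonic PSU(3)-structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $8$-manifolds with a $\mathrm{PSU}(3)$-structure whose fundamental $3$-form is closed and coclosed. On a compact manifold of this kind we bound the $L^4$-norm of the intrinsic torsion by the $L^2$-norm of the trace-free Ricci tensor. Hence the structure is parallel whenever the metric is Einstein. This proves the analogue of Goldberg's conjecture for Hitchin's variational problem in dimension eight, with no assumption on the sign of the scalar curvature.

**Contents**

1. Introduction
2. The group PSU(3) and triality
3. The class $\mathcal W_6$
4. The curvature of a harmonic structure
5. Integral formulae
6. Restricting the Ricci tensor

## 1. Introduction

In 2001 Hitchin [Hit01] introduced a volume functional on closed $3$-forms that lie pointwise in an open orbit of the general linear group. In dimension $7$ its critical points of compact type define Ricci-flat metrics with holonomy in $\mathrm G_2$. In dimension $8$ the critical points of compact type are the $\mathrm{PSU}(3)$-structures $(M^8,g,\rho)$ with
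$$d\rho=0,\qquad \delta\rho=0 .$$
These are called *harmonic*. They need not be parallel. In Puhle's classification [Puh12] they form the class in which the intrinsic torsion $\Gamma$ lies in a $70$-dimensional module $\mathcal W_6$.

It is natural to ask whether this variational problem also produces new Einstein metrics. Hitchin showed that a harmonic structure carries a Rarita–Schwinger field. Witt [Wit08] derived constraints on its Ricci tensor and gave the first compact example that is not locally symmetric. Locally, there are Ricci-flat harmonic structures that are not parallel (see example 6.1).

The corresponding question for almost Kähler manifolds is Goldberg's conjecture [Gol69], which Sekigawa [Sek87] proved for non-negative scalar curvature. For closed $\mathrm G_2$-structures it was settled by Cleyton and Ivanov [CI07] and by Bryant [Bry06], whose proof is an integral inequality for the trace-free Ricci tensor. Fowdar [Fow26] recently treated closed $\mathrm{Sp}(2)\mathrm{Sp}(1)$-structures whose scalar curvature is non-negative, or negative and pinched by the torsion.

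We answer the question for $\mathrm{PSU}(3)$ and every Einstein constant. Our first result (theorem 6.1) is that there is a universal constant $K$ with
$$\int_M|\Gamma|^4\le K\int_M|\mathrm{Ric}_0|^2$$
for every compact harmonic $\mathrm{PSU}(3)$-manifold. Our second result (theorem 6.2) concerns harmonic structures whose metric is Einstein. If $M^8$ is compact, or only complete of finite volume, then $\rho$ is parallel and one of the following holds up to scale:

* i) $\mathrm{Scal}>0$ and $M^8$ is covered by $\mathrm{SU}(3)$ with its bi-invariant metric.
* ii) $\mathrm{Scal}=0$ and $M^8$ is flat.
* iii) $\mathrm{Scal}<0$ and $M^8$ is covered by $\mathrm{SL}(3,\mathbb C)/\mathrm{SU}(3)$.

The search for an integral formula with non-negative integrand goes back to Sekigawa. The first of our identities, which pairs the contracted Bianchi identity with $\Gamma$, is also the starting point of [Fow26]. There it is combined with the product of the first Pontryagin form and the fundamental $4$-form. Since $\mathrm{PSU}(3)$ fixes no $4$-form, we use a Gauss–Bonnet type identity for the exterior derivative of $\Gamma$ instead. In one combination of the two the scalar curvature cancels, and triality shows that the remaining terms are non-negative. This does not yet force $\Gamma=0$. The equality case is excluded by a third identity, which comes from the complex structure of $\mathcal W_6$.

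Section 2 sets up the algebra of triality, and section 3 applies it to tensors that are quadratic in $\Gamma$. We describe the curvature in section 4 and derive the integral formulae in section 5. Section 6 contains the main theorems.

## 2. The group PSU(3) and triality

Let $(e_1,\dots,e_8)$ be an oriented orthonormal basis of $V=\mathbb R^8$. The stabilizer in $\mathrm{SO}(8)$ of
$$\rho=e_{246}-e_{235}-e_{145}-e_{136}+(e_{12}+e_{34}-2e_{56})\wedge e_7+\sqrt3\,(e_{12}-e_{34})\wedge e_8\tag{$\star$}$$
is $\mathrm{PSU}(3)$, and $V$ is its adjoint representation. We identify $\mathfrak{so}(8)$ with $\Lambda^2$ by $A_{ij}=\langle Ae_i,e_j\rangle$ and sum over repeated indices. For $A\in\Lambda^2$, $S\in V\otimes V$, $\alpha\in V\otimes\Lambda^2$ and $U\in\Lambda^2\otimes\Lambda^2$ we put
$$|A|^2=\tfrac12A_{ij}A_{ij},\quad |S|^2=S_{ij}S_{ij},\quad|\alpha|^2=\tfrac12\alpha_{ijk}\alpha_{ijk},\quad |U|^2=\tfrac14U_{ijkl}U_{ijkl}.$$
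On complex tensors $\langle\cdot,\cdot\rangle$ is bilinear and $|\cdot|$ is the Hermitian norm.

We have $\Lambda^2=\mathfrak g\oplus\mathfrak m$, where $\mathfrak g=\mathfrak{psu}(3)$ has the orthonormal basis $f_a=(e_a\lrcorner\,\rho)/\sqrt6$. Write $[p,q]$ for the irreducible complex module of highest weight $(p,q)$. Then $V_{\mathbb C}=[1,1]$ and $\mathfrak m_{\mathbb C}=\mathfrak m^+\oplus\mathfrak m^-=[3,0]\oplus[0,3]$. Let $J$ be the complex structure on $\mathfrak m$ that equals $\pm\mathrm i$ on $\mathfrak m^\pm$. We use the decompositions
$$\begin{aligned}S^2[1,1]&=[0,0]+[1,1]+[2,2],&[1,1]\otimes[3,0]&=[1,1]+[3,0]+[2,2]+[4,1],\\ S^2[3,0]&=[6,0]+[2,2],&[3,0]\otimes[0,3]&=[0,0]+[1,1]+[2,2]+[3,3],\\ \Lambda^2[3,0]&=[4,1]+[0,3].\end{aligned}\tag{2.1}$$
Subscripts $8,20,27,70$ denote the isotypic components of type $[1,1]$, $[3,0]+[0,3]$, $[2,2]$ and $[4,1]+[1,4]$. The trace-free part of a symmetric tensor $S$ is thus $S_0=S_8+S_{27}$.

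The Casimir operator $-\sum f_a^2$ acts on $[p,q]$ by $\frac29(p^2+pq+q^2+3p+3q)$. Therefore $\Omega=\sum f_a\otimes f_a$ has the following eigenvalues:

| | $[0,0]$ | $[1,1]$ | $[2,2]$ | $[3,3]$ |
|---|---|---|---|---|
| in $V\otimes V$ | $2$ | $1$ | $-2/3$ | |
| in $\mathfrak m\otimes\mathfrak m$ | $4$ | $3$ | $4/3$ | $-1$ |

For $U\in\Lambda^2\otimes\Lambda^2$ we set
$$U^t_{ijkl}=U_{klij},\qquad (cU)_{jl}=U_{ijil},\qquad \operatorname{tr}U=\tfrac12U_{ijij}.$$
We also need the following notation.

* $\sigma U$ is the trace-free symmetric part of $cU\in V\otimes V$.
* $U_\Lambda$ is the totally skew part of $U$, and $U^{sy},U^{sk}=\frac12(U\pm U^t)$.
* $U_{gg},U_{gm},U_{g+},U_{-+},\dots$ are the blocks of $U$ in $\mathfrak g\otimes\mathfrak g$, $\mathfrak g\otimes\mathfrak m$, $\mathfrak g\otimes\mathfrak m^+$, $\mathfrak m^-\otimes\mathfrak m^+,\dots$
* $U_g=U_{gg}+U_{mg}$ and $U_m=U_{gm}+U_{mm}$ are the parts with values in $\mathfrak g$ and $\mathfrak m$.
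* $U_h=U_{+-}+U_{-+}$ and $U_a=U_{++}+U_{--}$, so that $U_{mm}=U_h+U_a$.

By (2.1), $[\mathfrak m^\pm,\mathfrak m^\pm]\subset\mathfrak m^\mp$ and $[\mathfrak m^+,\mathfrak m^-]\subset\mathfrak g_{\mathbb C}$. Put $\varepsilon=e^{2\pi\mathrm i/3}$. The map $\tau$ that equals $1$ on $\mathfrak g$ and $\varepsilon^{\pm1}$ on $\mathfrak m^\pm$ is then an automorphism of $\mathfrak{so}(8)$ of order three. It is outer, because its fixed algebra has rank $2$. This is the classical triality automorphism attached to $\mathrm{PSU}(3)$; see [Wit08] for its role in this geometry. On $\Lambda^2\otimes\Lambda^2$ its eigencomponents for $1,\varepsilon,\varepsilon^2$ are
$$U^{(0)}=U_{gg}+U_h,\qquad U^{(1)}=U_{g+}+U_{+g}+U_{--},\qquad U^{(2)}=U_{g-}+U_{-g}+U_{++}.$$

**Lemma 2.1.** *For every complex $U$,*
$$6\,|U_\Lambda|^2=|\sigma(\tau U)|^2+|\sigma(\tau^2U)|^2 .$$
*In particular, $U_\Lambda=0$ if and only if $\sigma U^{(0)}=\sigma U^{(1)}=\sigma U^{(2)}$.*

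*Proof.* The adjoint of $c$ sends $S$ to the bilinear form $\hat S(A,A')=A_{ij}A'_{il}S_{jl}$. For trace-free symmetric $S$ we have $c\hat S=6S$. Thus $|\sigma U|^2/6$ is the squared norm of the component of $U^{sy}$ in the second summand of the $\mathrm{SO}(8)$-decomposition
$$S^2\Lambda^2=\mathbb R\oplus S^2_0V\oplus\Lambda^4_+\oplus\Lambda^4_-\oplus\{\text{Weyl tensors}\}.$$
An outer automorphism of order three permutes the three $35$-dimensional summands cyclically. This gives the formula, and the second claim follows from it. ∎

**Lemma 2.2.** *Let $U$ be real.*

* *i) If $U=U_{gg}$ is symmetric, then $|U|^2=\frac18(\operatorname{tr}U)^2+|(\sigma U)_8|^2+\frac94|(\sigma U)_{27}|^2$.*
* *ii) If $U=U_h$ is symmetric, its components of type $[0,0]$, $[1,1]$, $[2,2]$ have squared norms $\frac1{20}(\operatorname{tr}U)^2$, $|(\sigma U)_8|^2$, $\frac9{14}|(\sigma U)_{27}|^2$.*
* *iii) If $U=U_{gm}$, then $|U_{27}|^2=\frac92|(\sigma U_{g+})_{27}|^2$ and $|cU_{20}|^2=2|U_{20}|^2$. If $U=U_{gg}$, then $cU_{20}=0$.*

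*Proof.* Each of $S^2\mathfrak g$, the symmetric tensors $U_h$, and $\mathfrak g\otimes\mathfrak m^+$ is multiplicity free. On an irreducible summand, $|cU|^2/|U|^2$ is therefore the squared norm of the corresponding block of $\hat S$, for a unit tensor $S$ of that type.

Let $S$ be symmetric of type $[1,1]$ or $[2,2]$, and let $\mu=1$ or $-\frac23$ be its $\Omega$-eigenvalue. Since $(f_a)_{ij}$ is totally skew, $\hat S(f_a,f_b)=\mu S_{ab}$. Hence $|\hat S_{gg}|^2=\mu^2$. The tensors $\hat S,\tau\hat S,\tau^2\hat S$ are mutually orthogonal, so $|\hat S^{(0)}|^2=2$ and $|\hat S_h|^2=2-\mu^2$. Moreover,
$$|\hat S_{gg}|^2+|\hat S_{gm}|^2=\textstyle\sum_a|Sf_a+f_aS|^2=2+\mu .$$
For type $[2,2]$ this gives $|\hat S_{g\pm}|^2=\frac49$.

Finally, let $S\in\mathfrak m$ with $S_{ij}S_{ij}=1$. Then $\hat S(f_a,\cdot)=\pm[f_a,S]$ lies in $\mathfrak m$, so $\hat S_{gg}=0$. The Casimir operator is $4$ on $\mathfrak m$, so $|\hat S_{gm}|^2=2$. ∎

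## 3. The class $\mathcal W_6$

Call $\alpha\in V_{\mathbb C}\otimes\Lambda^2_{\mathbb C}$ *admissible* if
$$\alpha_{ijk}+\alpha_{jki}+\alpha_{kij}=0,\qquad\alpha_{iik}=0 .$$
The first equation says that the part of $\alpha_{ijp}$ which is skew in $i,j$ equals $-\frac12\alpha_{pij}$. Writing $\alpha=e_i\otimes\alpha_i$, we define
$$B(\alpha)=\sum_{i<j}e_{ij}\otimes[\alpha_i,\alpha_j],\qquad C(\alpha)=\alpha_p\otimes\alpha_p,\qquad\kappa(\alpha)_{ij}=\langle\alpha_i,\alpha_j\rangle .$$
For any finite family $A_p\in\Lambda^2$ and $C=A_p\otimes A_p$, expanding $\langle C,C_\Lambda\rangle$ gives
$$\operatorname{tr}(A_pA_qA_pA_q)=2|C|^2-6|C_\Lambda|^2 .\tag{3.1}$$

**Lemma 3.1.** *Let $\alpha$ be admissible. Then*

* *i) $cB=-\kappa$ and $\alpha_{ijp}\alpha_{jiq}=(cC-\kappa)_{pq}$;*
* *ii) $(B+\frac12C)_\Lambda=0$;*
* *iii) $2\langle B,B^t\rangle+|C|^2=|cC-\kappa|^2+3|C_\Lambda|^2$ if $\alpha$ is real.*

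*Proof.* We have $B_{ijkl}=\alpha_{ikp}\alpha_{jlp}-\alpha_{jkp}\alpha_{ilp}$. Items i) and ii) follow by inserting the above expression for the skew part of $\alpha_{ijp}$. Next, by i),
$$2\langle B,B^t\rangle=|cC-\kappa|^2-T,\qquad T=\alpha_{ijp}\alpha_{jkq}\alpha_{klp}\alpha_{liq}.$$
In view of (3.1), it remains to show that $2T=T'$, where $T'=\alpha_{pij}\alpha_{qjk}\alpha_{pkl}\alpha_{qli}$.

Both $T$ and $T'$ contract four copies of $\alpha$ along the edges of a tetrahedron. Such a contraction is specified by ordering the three edges at each vertex. Modulo skew-symmetry and the cyclic identity, the orderings at one vertex span the $2$-dimensional irreducible representation of $\mathfrak S_3$. The value of a contraction does not change under the symmetry group $\mathfrak S_4$ of the tetrahedron.

These contractions therefore span a quotient of the $\mathfrak S_4$-coinvariants of a $16$-dimensional tensor product. On the identity, transpositions, double transpositions, $3$-cycles and $4$-cycles, its character is $16,0,4,-2,2$. The mean value is $(16+3\cdot4-8\cdot2+6\cdot2)/24=1$, so $T$ and $T'$ are proportional. The trace condition was not used, and we may evaluate at $\alpha=e_1\otimes e_{12}$. There $T=1$ and $T'=2$. ∎

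The module $\mathcal W_6\subset V\otimes\mathfrak m$ consists of the real points of $W^+\oplus\overline{W^+}$, where $W^+=[4,1]\subset V_{\mathbb C}\otimes\mathfrak m^+$. It is preserved by $J$. Its elements, real or complex, are admissible, because $[4,1]$ occurs neither in $\Lambda^3$ nor in $V$.

In the representation ring $W^+=Y-[3,0]$ with $Y=[4,0]\otimes[0,1]$. Hence $S^2W^+=S^2Y-Y\otimes[3,0]+\Lambda^2[3,0]$, and Pieri's rule gives
$$S^2W^+=[8,2]+[7,1]+[6,0]+[5,2]+[4,4]+[3,3]+[2,2]+[1,4]+[0,6].\tag{3.2}$$

From now on $\Gamma=\Gamma^++\Gamma^-\in\mathcal W_6$, and $B,C,\kappa$ refer to $\Gamma$. Then
$$B_m=B(\Gamma^+)+B(\Gamma^-),\quad B(J\Gamma)=B_g-B_m,\quad C(J\Gamma)=C_h-C_a,\quad\kappa(J\Gamma)=\kappa .$$
We define
$$\eta=cC_h,\qquad\zeta=\zeta'+\mathrm i\,\zeta''=cC_{++}.$$
Thus $\operatorname{tr}\eta=2\operatorname{tr}\kappa=2|\Gamma|^2$ and $cC=\eta+2\zeta'$. By (2.1), $\zeta$ is of type $[2,2]$.

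**Lemma 3.2.** *The tensor $B_m$ has no components of type $[0,0]$, $[1,1]$, $[3,0]$ or $[0,3]$. Moreover, $cB_m=0$, $(B_{mg})_{20}=0$ and*
$$\sigma B_{-+}=\sigma B_{++}=\tfrac16\bar\zeta,\quad\sigma B_{g+}=-\tfrac13\bar\zeta,\quad\sigma B_{gg}=-\tfrac13(\eta_0+\kappa_0),\quad\operatorname{tr}B_{gg}=-\tfrac12|\Gamma|^2 .$$

*Proof.* The first claim follows from (3.2). Since $\mathfrak m^\pm$ is isotropic, $\kappa(\Gamma^\pm)=0$. So $cB_m=0$, and $cB_g=-\kappa$ is symmetric. This gives $\operatorname{tr}B_{gg}$, and lemma 2.2 iii) gives $(B_{mg})_{20}=0$.

The tensor $U=B(\Gamma^-)+\frac12C_{--}$ satisfies $U_\Lambda=0$ and $\sigma U=\frac12\bar\zeta$. Its three eigencomponents are $B_{-+}$, $B_{g+}+\frac12C_{--}$ and $B_{++}$. By lemma 2.1, $\sigma$ takes the value $\frac16\bar\zeta$ on each. In the same way $U=B_g+\frac12C_h$ yields
$$\sigma B_{gg}+\tfrac12\eta_0=\tfrac13\left(\tfrac12\eta_0-\kappa_0\right).\qquad∎$$

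We evaluate $|C_\Lambda|^2$ with lemma 2.1. Lemma 3.1 iii) then becomes
$$\Theta:=2\langle B,B^t\rangle+|C|^2=|\eta-\kappa+2\zeta'|^2+|\eta_0-\zeta'|^2+3|\zeta''|^2 .\tag{3.3}$$
Replacing $\Gamma$ by $e^{tJ}\Gamma$ multiplies $B(\Gamma^+)$ and $\zeta$ by $e^{2\mathrm it}$. It leaves $B_g$, $\eta$, $\kappa$ and $|C|$ unchanged. The terms of frequency $2$ and $4$ in (3.3) give
$$2\langle B_{gm},(B_{mg})^t\rangle=\langle\eta-2\kappa,\zeta'\rangle,\qquad 2\langle B_h,B_h^t\rangle=|\zeta'|^2-|\zeta''|^2 .\tag{3.4}$$

Write $B_{70}=(B_{gm})_{70}$, and define $B^\flat$ by the orthogonal decomposition
$$B_m=B_{70}+B_a^{sk}+B^\flat .$$

**Lemma 3.3.** *We have $|B_a^{sk}|^2=\frac12|B_{70}|^2$ and*
$$|B_{70}|^2=\tfrac1{12}|\Gamma|^4-\tfrac13|\eta_8|^2+\tfrac12|\eta_{27}|^2-\tfrac13|C_h|^2-\tfrac23|B^\flat|^2 .$$

*Proof.* Regard $\Gamma^+\mapsto B(\Gamma^+)$ as a linear map on $S^2W^+$. Its component of type $[1,4]$ in $\mathfrak g\otimes\mathfrak m^-$ and its component in $\Lambda^2\mathfrak m^-$ both factor through the single copy of $[1,4]$ in (3.2). So it suffices to compare their norms on one vector.

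Identify $V_{\mathbb C}$ with $\mathfrak{sl}(3,\mathbb C)$, equipped with the trace form, and let $x_{ij}$ be the matrix units. Put $v_1=x_{12}\wedge x_{13}$ and $v_2=x_{21}\wedge x_{23}$. The vectors $x_{12}\otimes v_1$ and $x_{23}\otimes v_2$ are Weyl translates of the highest weight vector of $W^+$. Their product is mapped to a non-zero multiple of
$$u\otimes v,\qquad u=x_{12}\wedge x_{23},\quad v=x_{13}\wedge x_{23}\in\mathfrak m^- .$$
The Killing form is six times the trace form, so $|\mathrm{pr}_{\mathfrak g}(X\wedge Y)|^2=\frac13|[X,Y]|^2$. An outer automorphism of $\mathfrak{sl}(3,\mathbb C)$ fixes $u$ up to sign and exchanges $\mathfrak m^+$ with $\mathfrak m^-$. Hence the components of $u$ in $\mathfrak g$, $\mathfrak m^+$, $\mathfrak m^-$ all have squared norm $\frac13$.

The block of $u\otimes v$ in $\mathfrak g\otimes\mathfrak m^-$ is a highest weight vector of $[1,4]$, of squared norm $\frac13$. Since $u$ and $v$ have different weights, the component in $\Lambda^2\mathfrak m^-$ has squared norm $\frac16$. This proves the first claim, and it follows that $|B_m|^2=\frac32|B_{70}|^2+|B^\flat|^2$.

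Now let $A_p$ run through the sixteen elements $\Gamma_i/\sqrt2$ and $J\Gamma_i/\sqrt2$, so that $C_h=A_p\otimes A_p$. By (3.1) and lemma 2.1,
$$\sum_{p,q}|[A_p,A_q]|^2=|\eta|^2-2|C_h|^2+6|(C_h)_\Lambda|^2=\tfrac12|\Gamma|^4+3|\eta_0|^2-2|C_h|^2 .$$
Since $[JA,A']_{\mathfrak m}=-J[A,A']_{\mathfrak m}$, the $\mathfrak m$-components contribute $2|B_m|^2$ to this sum. By lemma 2.2 ii), the $\mathfrak g$-components contribute
$$\langle\Omega C_h,C_h\rangle=\tfrac14|\Gamma|^4+4|\eta_8|^2+\tfrac32|\eta_{27}|^2-|C_h|^2 .$$
Thus $2|B_m|^2=\frac14|\Gamma|^4-|\eta_8|^2+\frac32|\eta_{27}|^2-|C_h|^2$, which gives the second claim. ∎

## 4. The curvature of a harmonic structure

A $\mathrm{PSU}(3)$-manifold $(M^8,g,\rho)$ is a connected oriented Riemannian manifold with a smooth $3$-form that has the shape $(\star)$ in an oriented orthonormal frame at each point. Its Levi-Civita connection splits as $\nabla=\bar\nabla+\Gamma$, where $\bar\nabla$ preserves the structure and the intrinsic torsion $\Gamma$ is an $\mathfrak m$-valued $1$-form. We use the following fact from [Puh12, section 4]: *$d\rho=0$ and $\delta\rho=0$ hold if and only if $\Gamma\in\mathcal W_6$ at every point.* We assume this from now on.

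Let $R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$ with $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Then $cR=-\mathrm{Ric}$. We write $\lambda=\mathrm{Scal}/8$, which need not be constant.

By the cyclic identity, the torsion of $\bar\nabla$ sends $(e_i,e_j)$ to $\Gamma_{pij}e_p$. The exterior derivative of $\Gamma$ with respect to $\bar\nabla$ is therefore $D+C$, where
$$D_{ijkl}=(\bar\nabla_i\Gamma)_{jkl}-(\bar\nabla_j\Gamma)_{ikl}.$$
The curvature of $\bar\nabla$ takes values in $\mathfrak g$, so
$$R_m=D+C+B_m .\tag{4.1}$$
For $A,A'\in\mathfrak m$ we have $[A,JA']+[JA,A']=-2J[A,A']_{\mathfrak m}$. The exterior derivatives with respect to $\nabla$ are thus
$$d^\nabla\Gamma=R_m+B_m+2B_g,\qquad d^\nabla(J\Gamma)=J(R_m-3B_m),\tag{4.2}$$
where $J$ acts on the second factor.

Put $E=R_{mm}-C$, a real symmetric tensor. The module $V_{\mathbb C}\otimes W^+$ contains neither $[0,0]$ nor $[1,1]$, because $[4,1]$ occurs neither in $V$ nor in $V\otimes V$. By (4.1) and lemma 3.2, $E$ and $R_{gm}$ have no components of these two types.

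The $\mathfrak m^+$-valued part of $D$ has no totally skew part, since $\bar\nabla_i\Gamma^+$ is admissible. By lemma 2.1, $\sigma$ takes one and the same value on $D_{-+}$, $D_{g+}$ and $D_{++}$. Write this value as $z-\frac16\bar\zeta$. Then (4.1) and lemma 3.2 give
$$\sigma E_{-+}=\sigma E_{++}=z,\qquad\sigma R_{g+}=z-\tfrac12\bar\zeta .$$
The conjugate of $E_{-+}$ is its transpose, so $z$ is real. Consequently
$$\sigma R^{(1)}=2\left(z-\tfrac12\bar\zeta\right)+(z+\bar\zeta)=3z .$$
The first Bianchi identity says that $R_\Lambda=0$. So lemma 2.1 yields $\sigma R^{(0)}=3z$ and $\sigma R=9z$. We have proved the following.

**Proposition 4.1.** *On a harmonic $\mathrm{PSU}(3)$-manifold, $E$ has no components of type $[0,0]$ or $[1,1]$, and $R_{gm}$ splits into isotypic components as $R_{20}+R_{27}+R_{70}$. The tensor $z=-\frac19\mathrm{Ric}_0$ is of type $[2,2]$, and*
$$\sigma E_{-+}=\sigma E_{++}=z,\quad\sigma R_{g+}=z-\tfrac12\bar\zeta,\quad\sigma R_{gg}=z-\eta_0,\quad\operatorname{tr}R_{gg}=-4\lambda-|\Gamma|^2 .$$

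The restriction on the type of $\mathrm{Ric}_0$ is due to Witt [Wit08].

## 5. Integral formulae

**Lemma 5.1.** *Let $\alpha$ be a real admissible tensor field and $U=d^\nabla\alpha$. The functions*
$$\begin{aligned}I_1(\alpha)&=\langle R,U\rangle-\langle cR,cU\rangle,\\ I_2(\alpha)&=\langle U,U^t\rangle-\langle cU,(cU)^t\rangle+2\langle R,C(\alpha)\rangle-\langle cR,cC(\alpha)-\kappa(\alpha)\rangle\end{aligned}$$
*are the divergences of the vector fields*
$$X_i=\tfrac12R_{ijkl}\alpha_{jkl}-(cR)_{jl}\alpha_{jil},\qquad Y_i=\tfrac12U_{klij}\alpha_{jkl}-(cU)_{lj}\alpha_{jil}.$$

*Proof.* We have $U_{ijkl}=\nabla_i\alpha_{jkl}-\nabla_j\alpha_{ikl}$ and $(cU)_{jl}=\nabla_i\alpha_{jil}$. The first claim follows from the contracted Bianchi identity $\nabla_iR_{ijkl}=\nabla_k(cR)_{lj}-\nabla_l(cR)_{kj}$. For the second we compute
$$\nabla_iY_i=\langle U,U^t\rangle-\langle cU,(cU)^t\rangle+\alpha_{jkl}[\nabla_i,\nabla_k]\alpha_{lij}.$$
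The last term equals
$$-\alpha_{jkl}\left(R_{iklp}\alpha_{pij}+(cR)_{kp}\alpha_{lpj}+R_{ikjp}\alpha_{lip}\right).$$
Its middle summand is $-\langle cR,cC(\alpha)-\kappa(\alpha)\rangle$ by lemma 3.1 i). The first Bianchi identity and the cyclic identity give
$$-R_{iklp}\alpha_{jkl}\alpha_{pij}=\tfrac12R_{klip}\alpha_{jkl}\alpha_{pij}=\tfrac14R_{klip}\alpha_{jkl}\alpha_{jip}=\langle R,C(\alpha)\rangle .$$
The third summand has the same value, for the same reason. ∎

We consider the two divergences
$$Z=2I_1(\Gamma)-I_2(\Gamma),\qquad N=I_2(\Gamma)-I_2(J\Gamma).$$

Let $U=d^\nabla\Gamma=R_m+B'$ with $B'=B_m+2B_g$. Since $R$ is symmetric,
$$2\langle R,U\rangle-\langle U,U^t\rangle-2\langle R,C\rangle=|E|^2-|C|^2-\langle B',B'^t\rangle+2|R_{gm}|^2+2\langle R_{gm},B_{gm}\rangle+4\langle R_{gg},B_{gg}\rangle .$$
A comparison of blocks shows that
$$\langle B',B'^t\rangle=2\langle B,B^t\rangle+2\langle B_{gg},B_{gg}^t\rangle-\langle B_{mm},B_{mm}^t\rangle .$$
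With $\Theta$ as in (3.3), it follows that
$$Z=|E|^2-\Theta+Z_1+Z_2+Z_3+Z_4,$$
where
$$\begin{aligned}Z_1&=\langle B_{mm},B_{mm}^t\rangle,\\ Z_2&=2|R_{gm}|^2+2\langle R_{gm},B_{gm}\rangle,\\ Z_3&=4\langle R_{gg},B_{gg}\rangle-2\langle B_{gg},B_{gg}^t\rangle,\\ Z_4&=\langle cU,(cU)^t\rangle-2\langle cR,cU\rangle+\langle cR,cC-\kappa\rangle .\end{aligned}$$

Formula (3.4) and lemma 3.3 give
$$Z_1=\tfrac12|\zeta'|^2-\tfrac12|\zeta''|^2+|B_a^{sy}|^2-\tfrac12|B_{70}|^2 .$$
For the next two terms we insert lemma 3.2 and proposition 4.1 into the polarized forms of lemma 2.2 iii) and i):
$$Z_2=2|R_{20}|^2+2\left|R_{70}+\tfrac12B_{70}\right|^2-\tfrac12|B_{70}|^2+9|z|^2-12\langle z,\zeta'\rangle+\tfrac{15}4|\zeta|^2,$$
$$\begin{aligned}Z_3={}&\lambda|\Gamma|^2+\tfrac3{16}|\Gamma|^4+2|B_{gg}^{sk}|^2+\tfrac43\langle\eta_8,\eta_8+\kappa_8\rangle-\tfrac29|\eta_8+\kappa_8|^2\\&+3\langle\eta_{27}-z,\eta_{27}+\kappa_{27}\rangle-\tfrac12|\eta_{27}+\kappa_{27}|^2 .\end{aligned}$$
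The skew part of $cU$ is $cR_{20}$. Its symmetric part is the trace-free tensor
$$cR_{27}+cE+cC+2cB_g=(2z-\zeta')+4z+(\eta+2\zeta')-2\kappa .$$
Since $cR=9z-\lambda g$, we obtain
$$Z_4=-2|R_{20}|^2-\lambda|\Gamma|^2+|\eta-2\kappa+\zeta'|^2-72|z|^2+3\langle z,\eta+\kappa+4\zeta'\rangle .$$

In the sum, $\lambda$ and $R_{20}$ cancel, and so do all terms that are linear in $z$ or in $\zeta'$. What remains is
$$\begin{aligned}Z={}&|E|^2+2\left|R_{70}+\tfrac12B_{70}\right|^2-63|z|^2+\tfrac1{16}|\Gamma|^4-|B_{70}|^2+\tfrac19|\eta_8-5\kappa_8|^2\\&+\tfrac32|\eta_{27}|^2+\tfrac52|\kappa_{27}|^2+\tfrac14|\zeta|^2+|B_a^{sy}|^2+2|B_{gg}^{sk}|^2 .\end{aligned}$$
We substitute lemma 3.3 for the term $-|B_{70}|^2$. Finally, $C_h$ is positive semi-definite, has trace $|\Gamma|^2$, and has rank at most $16$. Hence $|C_h|^2\ge\frac1{16}|\Gamma|^4$. This proves the following.

**Proposition 5.1.** *On a harmonic $\mathrm{PSU}(3)$-manifold $Z=Z^+-\frac79|\mathrm{Ric}_0|^2$, where*
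$$\begin{aligned}Z^+={}&|E|^2+2\left|R_{70}+\tfrac12B_{70}\right|^2+\tfrac13\left(|C_h|^2-\tfrac1{16}|\Gamma|^4\right)+\tfrac13|\eta_8|^2+\tfrac19|\eta_8-5\kappa_8|^2\\&+|\eta_{27}|^2+\tfrac52|\kappa_{27}|^2+\tfrac14|\zeta|^2+\tfrac23|B^\flat|^2+|B_a^{sy}|^2+2|B_{gg}^{sk}|^2\end{aligned}$$
*is a sum of non-negative terms.*

No positive multiple of $|\Gamma|^4$ is left over in $Z^+$. The divergence $N$ supplies one.

**Proposition 5.2.** *$N$ is a universal polynomial in $(\Gamma,E,R_{70})$. If $Z^+=0$, then $N=\frac34|\Gamma|^4$.*

*Proof.* Let $U=d^\nabla\Gamma$ and $U'=d^\nabla(J\Gamma)$, as in (4.2). The tensors $z$ and $R_{27}$ are linear in $E$ and $\zeta$. So the first claim means that $N$ does not involve $\lambda$ or $R_{20}$.

Both $I_2(\Gamma)$ and $I_2(J\Gamma)$ contain $\lambda$ only through the term $\lambda|\Gamma|^2$. The component $R_{20}$ does not enter $\langle U,U^t\rangle$, since $(B_{mg})_{20}=0$. It does not enter $\langle U',U'^t\rangle$ either, since $U'$ has values in $\mathfrak m$. Moreover, $(cU)_{20}=cR_{20}$ and $(cU')_{20}=c(JR_{20})$. By lemma 2.2 iii), both functions contain $R_{20}$ only through the term $2|R_{20}|^2$. This proves the first claim, and we may put $\lambda=0$ and $R_{20}=0$ when evaluating $N$.

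Suppose that $Z^+=0$. Then $E$, $z$, $\eta_0$, $\kappa_0$, $\zeta$, $B^\flat$ and $B_{gg}^{sk}$ vanish. Hence $R_{mm}=C$, $R_{gm}=-\frac12B_{gm}$ and $B_{mm}=B_a^{sk}$. We always have $|C|^2=|\kappa|^2$, and here this equals $\frac18|\Gamma|^4$. Together with lemmata 3.2 and 3.3 and formula (3.4), this gives
$$|C_h|^2=|C_a|^2=|B_{70}|^2=\tfrac1{16}|\Gamma|^4,\qquad|B_{mm}|^2=|B_{gg}|^2=\tfrac1{32}|\Gamma|^4,\qquad\langle B_{gm},(B_{mg})^t\rangle=0 .$$
Consequently
$$\langle U,U^t\rangle=|C|^2-|B_{mm}|^2+4|B_{gg}|^2=\tfrac7{32}|\Gamma|^4 .$$
The tensor $JC_a$ is symmetric, while $JC_h$ and $JB_{mm}$ are skew and mutually orthogonal. Therefore
$$\langle U',U'^t\rangle=|C_a|^2-|C_h|^2-9|B_{mm}|^2=-\tfrac9{32}|\Gamma|^4 .$$
The formula for $cU$ above shows that $cU=0$. The tensor $U'$ has no components with subscript $8$, $20$ or $27$, and its invariant component is skew. So $cU'=0$ as well. The only remaining contribution to $N$ is
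$$2\langle R,C-C(J\Gamma)\rangle=4|C_a|^2=\tfrac8{32}|\Gamma|^4 .$$
Altogether $N=\frac{7+9+8}{32}|\Gamma|^4$. ∎

## 6. Restricting the Ricci tensor

Consider the finite-dimensional space of triples $(\Gamma,E,R_{70})$, where $\Gamma\in\mathcal W_6$ and $E$ satisfies the linear conditions of proposition 4.1. Give $\Gamma$ weight one, and $E$ and $R_{70}$ weight two. The polynomials $Z^+$, $N$ and
$$P=|\Gamma|^4+|E|^2+|R_{70}|^2$$
are then homogeneous of weight four.

The proof of proposition 5.2 is purely algebraic, so it applies on this whole space. At a zero of $Z^+$ in the compact set $\{P=1\}$ we have $\Gamma\neq0$, and hence $N>0$. Since $Z^+\geq0$, the function $tZ^++N$ is positive on $\{P=1\}$ for large $t$. By homogeneity there are universal constants $K_1,K_2>0$ with
$$P\le K_1Z^++K_2N=K_1Z+K_2N+\tfrac79K_1|\mathrm{Ric}_0|^2 .\tag{6.1}$$
As $Z$ and $N$ are divergences, integration gives our first main result.

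**Theorem 6.1.** *There is a universal constant $K$ such that every compact $\mathrm{PSU}(3)$-manifold without boundary with $d\rho=0$ and $\delta\rho=0$ satisfies*
$$\int_M\left(|\Gamma|^4+|E|^2+|R_{70}|^2\right)\le K\int_M|\mathrm{Ric}_0|^2 .$$

**Theorem 6.2.** *Let $(M^8,g,\rho)$ be a $\mathrm{PSU}(3)$-manifold with $d\rho=0$ and $\delta\rho=0$. Suppose that $g$ is Einstein, complete and of finite volume. Then $\nabla\rho=0$, and the universal cover of $M^8$ is homothetic to $\mathrm{SU}(3)$, $\mathbb R^8$ or $\mathrm{SL}(3,\mathbb C)/\mathrm{SU}(3)$.*

*Proof.* If $M^8$ is compact, then $\Gamma=0$ by theorem 6.1. In general we use cut-off functions. We write $\lesssim$ for inequalities up to constants that depend only on $\lambda$ and the volume.

By (4.2) and the Einstein condition, the vector fields of lemma 5.1 for $\alpha=\Gamma$ and $\alpha=J\Gamma$ have length $\lesssim|\Gamma|(\sqrt P+|R_{20}|)$. Lemma 3.2 and proposition 4.1 also show that
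$$I_1(\Gamma)=|R_{20}|^2+\tfrac12\lambda|\Gamma|^2+O(P).\tag{6.2}$$
Choose compactly supported Lipschitz functions $0\le\varphi_n\le1$ that increase to $1$ and satisfy $|d\varphi_n|\le1/n$. Define $p,r\geq0$ by
$$p^4=\int\varphi_n^4P,\qquad r^2=\int\varphi_n^4|R_{20}|^2 .$$
We multiply (6.1) and (6.2) by $\varphi_n^4$, integrate by parts and apply Hölder's inequality. This gives
$$p^4\lesssim\tfrac1n\,p\,(p^2+r),\qquad r^2\lesssim p^4+p^2+p\,(p^2+r).$$
The second inequality implies $r\lesssim p^2+p$. The first then becomes $p^2\lesssim(p+1)/n$. Letting $n\to\infty$ we find $P=0$, and so $\Gamma=0$.

Now $\nabla\rho=0$ and $R=R_{gg}$. By proposition 4.1 and lemma 2.2 i), $R$ is $-\lambda/2$ times the orthogonal projection onto $\mathfrak g$. This tensor is parallel. Up to scale it is the curvature tensor of $\mathrm{SU}(3)$, $\mathbb R^8$ or $\mathrm{SL}(3,\mathbb C)/\mathrm{SU}(3)$, according to the sign of $\lambda$. Completeness finishes the proof. ∎

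**Corollary 6.1.** *Up to scale, the bi-invariant metric of $\mathrm{SU}(3)$ is the only Einstein metric on a compact simply-connected manifold that is induced by a harmonic $\mathrm{PSU}(3)$-structure. A compact Ricci-flat harmonic $\mathrm{PSU}(3)$-manifold is flat.*

Some global hypothesis is necessary in theorem 6.2. The following example uses a Ricci-flat almost Kähler $4$-manifold of the kind found by Nurowski and Przanowski [NP99]. The idea of multiplying a hyperkähler $4$-manifold by $\mathbb R^4$ is taken from [Wit08].

**Example 6.1.** On $\{x>0\}\subset\mathbb R^4\times\mathbb R^4$, with coordinates $(x,y,s,t)$ on the first factor, put
$$e_1=\sqrt x\,ds,\qquad e_2=\frac{dt+y\,ds}{\sqrt x},\qquad e_3=\sqrt x\,dx,\qquad e_4=\sqrt x\,dy .$$
Let $e_5,\dots,e_8$ be the standard coframe of the second factor. The forms $e_{12}$, $e_{34}$, $e_{13}-e_{24}$ and $e_{14}+e_{23}$ are closed. Hence the form $(\star)$ and its Hodge dual are closed. Moreover, the first factor is hyperkähler, so $g$ is Ricci-flat.

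If $\rho$ were parallel, then $e_{12}$ and $e_{34}$ would be parallel, and the surfaces on which $x$ and $y$ are constant would be totally geodesic in the first factor. They are not, because their metric varies with $x$.

We do not know whether theorem 6.2 extends to complete metrics of infinite volume.
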